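\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cc}{\mathrm{c}}
\newcommand{\su}{\mathrm{s}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Rp}{\mathopen{]}0,+\infty\mathclose{[}}

\begin{document}

\title[Solutions to the equations of stellar structure]{Solutions to the equations of stellar structure:\\ the Vogt--Russell problem via degree theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the four equations of stellar structure for a chemically homogeneous star of given mass $M$, with radiation pressure, radiative and adiabatic convective transport, and photospheric boundary conditions. Their solvability is one half of the statement known as the Vogt--Russell theorem. For an ideal gas, with general opacities and nuclear rates, we prove that a solution exists for every $M>0$. When non-relativistic electron degeneracy is included, we prove that there is a minimum mass, below which no solution exists, and that every large mass carries at least two solutions. The proofs rest on a priori bounds along a homotopy which reduces the problem to a map of the plane.
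\end{abstract}

\maketitle

\section{Introduction}\label{section-1}

This paper concerns the solvability of the system
\begin{equation}\label{eq-star}
\begin{cases}
\, r'=\dfrac{1}{4\pi r^{2}\rho}, & P'=-\dfrac{Gm}{4\pi r^{4}},
\vspace{6pt}\\
\, \ell'=\varepsilon(\rho,T), & T'=\dfrac{T}{P}\min\{\nabla_{\mathrm{rad}},\nabla_{\ad}\}\,P',
\end{cases}
\end{equation}
which describes a spherical star in hydrostatic and thermal equilibrium \cite{CoGi,KWW}. The independent variable $m\in[0,M]$ is the mass enclosed by the sphere of radius $r$, and $\ell$ is the energy crossing that sphere per unit time. The pressure $P$, the nuclear energy rate $\varepsilon$ and the opacity $\kappa$ are given functions of the density $\rho$ and of the temperature $T$. Moreover,
\begin{equation*}
\nabla_{\mathrm{rad}}=\frac{3\kappa\ell P}{16\pi acGmT^{4}},
\end{equation*}
and $\nabla_{\ad}$ is the value of $\mathrm{d}\ln T/\mathrm{d}\ln P$ at constant entropy. Here $G$ is the gravitational constant, $a$ the radiation constant and $c$ the speed of light. The minimum in \eqref{eq-star} is Schwarzschild's criterion for convection. Writing $R=r(M)$ and $L=\ell(M)$, we impose
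\begin{equation}\label{eq-bc}
\begin{gathered}
r(0)=\ell(0)=0,
\\
L=\pi acR^{2}T^{4}
\quad\text{and}\quad
P=\frac{2GM}{3\kappa R^{2}}+\frac{a}{6}T^{4}
\quad\text{at $m=M$.}
\end{gathered}
\end{equation}
The last two relations match the star to Eddington's grey atmosphere (see Appendix~\ref{appendix-A}).

Vogt \cite{Vo} and Russell \cite{RDS,Ru} asserted that mass and chemical composition determine the equilibrium of a star. The assertion entered the literature as a theorem, notably through \cite[Chapter~VII]{Ch}, on the strength of a count of equations and boundary conditions. Cox and Giuli \cite[Chapter~18]{CoGi} pointed out that it had not been proved, and more recent accounts say the same \cite{Ga,Mc}. Numerical models later showed that it cannot hold without restrictions. With degenerate electrons they display a minimum mass \cite{HaNa,Ku} and a double-valued main sequence \cite{CoSa}. K\"ahler and Weigert \cite{Ka,KaWe} then reconsidered the question through local uniqueness and one-parameter families of models. K\"ahler's signed count of the models with given mass is the closest antecedent of the degree computed below. Such a count yields existence only if solutions cannot be lost through collapse or unbounded expansion, and we know of no proof of the required bounds.

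A rigorous existence theory is available when the thermal structure is prescribed, for instance through a barotropic law \cite{AuBe,LiYa} or a fixed entropy distribution \cite{LWZ}. In that case the last two equations of \eqref{eq-star} are absent. When $\kappa$ and $\varepsilon$ are powers of $\rho$ and $T$, scaling reduces the full system to an eigenvalue problem, which has been solved numerically (see \cite{NaRa}).

Our purpose is to decide the existence part of the Vogt--Russell statement for \eqref{eq-star}--\eqref{eq-bc}, with constitutive laws that have no scaling symmetry and with no assumption on the number or position of the convective zones. The argument has four steps.
\begin{enumerate}[leftmargin=70pt,labelsep=8pt]
\item[\textit{First step.}] Write the problem as a nonlocal planar system for the gas pressure and the radiation pressure.
\item[\textit{Second step.}] Deform it by moving the weight of the star from the interior to the surface, until all solutions are constant.
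\item[\textit{Third step.}] Bound the solutions along the deformation.
\item[\textit{Fourth step.}] Compute the degree on the constants and, for a degenerate gas, compare it with the degree on a larger set.
\end{enumerate}

The reduction of a first-order system to a Brouwer degree on the constants is the mechanism of Mawhin's continuation theorem \cite{Ma}. Its combination with a vanishing degree on a larger set is used for superlinear planar systems in \cite{FSZ}. The main work lies in the third step. The surface conditions keep $L$ below the Eddington luminosity, and we show that this bounds the burning rate at the centre, uniformly in $M$ (Lemma~\ref{lem-centre}). A second estimate excludes stars with arbitrarily extended envelopes (Lemma~\ref{lem-radius}).

For the textbook constitutive laws we obtain the following statement.

\begin{theorem}\label{th-intro}
Let
\begin{equation*}
\kappa=\kappa_{0}+K\rho T^{-7/2},
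\qquad
\varepsilon=\rho T^{-2/3}\sum_{j=1}^{n}A_{j}\exp(-b_{j}T^{-1/3}),
\end{equation*}
with positive coefficients, and let $P=p+aT^{4}/3$.
\begin{itemize}
\item[(i)] If $p$ is the pressure of an ideal gas, then \eqref{eq-star}--\eqref{eq-bc} has a solution for every $M>0$.
\item[(ii)] If $p$ is the pressure of ideal ions and of a non-relativistic Fermi gas of electrons, then \eqref{eq-star}--\eqref{eq-bc} has no solution for small $M$ and at least two solutions for large $M$.
\end{itemize}
\end{theorem}

The general results, Theorems~\ref{th-ideal} and~\ref{th-deg}, ask of $\kappa$ only continuity and two inequalities, and of $\varepsilon$ only monotonicity and limit conditions which Maxwell-averaged reaction rates satisfy. They are stated in Section~\ref{section-2} and proved in Section~\ref{section-3}, using the estimates of Section~\ref{section-4}. Theorem~\ref{th-intro} is deduced in Section~\ref{section-5}.

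We do not treat stratified composition, partial ionization, relativistic electrons or superadiabatic convection. In case (i) we make no claim about uniqueness. In case (ii) we do not prove that every mass above the minimum one is attained.

\section{Hypotheses and statement of the main results}\label{section-2}

Throughout the paper we use the notation
\begin{equation*}
P=p+q,\qquad q=\frac{a}{3}T^{4},\qquad \zeta=\frac{\rho}{T^{3/2}},\qquad \sigma=\frac{\rho}{T^{3}}.
\end{equation*}

\medskip
\noindent
\textbf{Hypotheses on the gas pressure.}
We consider a monatomic gas, in the form used in \cite{FeNo}. Its energy density is $\frac32p$, and $p=T^{5/2}\Pi(\zeta)$, where $\Pi\colon\Rp\to\Rp$ is continuously differentiable and
\begin{equation}\label{hp-Pi}
1\leq\chi:=\frac{\zeta\Pi'(\zeta)}{\Pi(\zeta)}\leq\frac53,
\qquad
\lim_{\zeta\to0^{+}}\frac{\Pi(\zeta)}{\zeta}=\mathcal{R}>0.
\tag{$p_{*}$}
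\end{equation}
Then $\Pi(\zeta)/\zeta$ is non-decreasing, while $\Pi(\zeta)/\zeta^{5/3}$ is non-increasing and has a limit $\Pi_{\infty}\geq0$ at infinity. Hence
\begin{equation}\label{eq-p-bounds}
\begin{gathered}
\max\{\mathcal{R}\rho T,\Pi_{\infty}\rho^{5/3}\}\leq p\leq\Pi(1)\bigl(\rho T+\rho^{5/3}\bigr),
\\
p\leq\frac{\Pi(Z)}{Z}\rho T\quad\text{whenever $\zeta\leq Z$.}
\end{gathered}
\end{equation}
The gas is called \textit{ideal} if $\Pi(\zeta)=\mathcal{R}\zeta$, and \textit{degenerate} if $\Pi_{\infty}>0$. The adiabatic gradient, computed in Appendix~\ref{appendix-A}, is
\begin{equation}\label{eq-nabla-ad}
\nabla_{\ad}=\frac{P}{4q+(\frac52+\chi\delta)p},
\qquad
\delta:=\frac{12q}{(5-3\chi)p+8q}\in\mathopen{]}0,\tfrac32\mathclose{]}.
\end{equation}
The map $(\rho,T)\mapsto(p,q)$ is a diffeomorphism of $\Rp^{2}$, so either pair can serve as state variables.

\medskip
\noindent
\textbf{Hypotheses on $\kappa$.}
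The opacity is continuous on $\Rp^{2}$ and
\begin{equation}\label{hp-kappa}
\kappa_{0}\leq\kappa(\rho,T)\leq\kappa_{0}+\omega(\rho,T)+K\rho T^{-7/2},
\tag{$\kappa_{*}$}
\end{equation}
where $\kappa_{0}>0$, $K\geq0$, and $\omega$ is continuous on the closed quadrant, with $\omega(0,0)=0$. In particular,
\begin{equation}\label{eq-kappa-local}
\kappa\leq C\bigl(1+\sigma T^{-1/2}\bigr)\quad\text{as long as $\rho$ and $T$ stay bounded.}
\end{equation}

\medskip
\noindent
\textbf{Hypotheses on $\varepsilon$.}
We write $\varepsilon(\rho,T)=E(\zeta,T)$ and require that
\begin{enumerate}[leftmargin=32pt,labelsep=10pt]
\item[$(\varepsilon_{1})$] $E\colon\Rp^{2}\to\Rp$ is continuous and non-decreasing in each variable;
\item[$(\varepsilon_{2})$] for each $T>0$, $E(\zeta,T)\to0$ as $\zeta\to0^{+}$ and $E(\zeta,T)\to+\infty$ as $\zeta\to+\infty$.
\end{enumerate}
For a degenerate gas we also need the reactions to switch off in cold matter:
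\begin{enumerate}[leftmargin=32pt,labelsep=10pt]
\item[$(\varepsilon_{3})$] for each $\rho>0$, $\varepsilon(\rho,T)/T^{15/2}\to0$ as $T\to0^{+}$.
\end{enumerate}

\medskip

A \textit{solution} of \eqref{eq-star}--\eqref{eq-bc} is a quadruple $(r,\ell,\rho,T)$, continuous on $[0,M]$ and continuously differentiable on $\mathopen{]}0,M\mathclose{]}$, with $\rho,T>0$ on $[0,M]$, which satisfies the equations on $\mathopen{]}0,M\mathclose{]}$ and the boundary conditions. The subscripts $\cc$ and $\su$ denote values at the centre $m=0$ and at the surface $m=M$. To compare different masses, we represent a solution by the pair $(M,u)$, where
\begin{equation*}
u(x):=\bigl(\ln p(Mx),\ln q(Mx)\bigr),\qquad u\in X:=\mathcal{C}([0,1],\mathbb{R}^{2}).
\end{equation*}

We can now state our two theorems.

\begin{theorem}\label{th-ideal}
Let the gas be ideal, and assume \eqref{hp-kappa}, $(\varepsilon_{1})$ and $(\varepsilon_{2})$. Then problem \eqref{eq-star}--\eqref{eq-bc} has a solution for every $M>0$. Moreover, for every compact interval $I\subset\Rp$, the solutions $(M,u)$ with $M\in I$ form a compact subset of $I\times X$, which contains a connected set projecting onto $I$.
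\end{theorem}

\begin{theorem}\label{th-deg}
Let the gas be degenerate, and assume \eqref{hp-Pi}, \eqref{hp-kappa} and $(\varepsilon_{1})$--$(\varepsilon_{3})$.
\begin{itemize}
\item[(i)] There is $M_{1}>0$ such that \eqref{eq-star}--\eqref{eq-bc} has a solution for $M=M_{1}$ and none for $M<M_{1}$.
\item[(ii)] For every $T_{0}>0$ there is $M_{2}>0$ such that, for each $M\geq M_{2}$, problem \eqref{eq-star}--\eqref{eq-bc} has a solution with $T_{\cc}>T_{0}$ and a solution with $T_{\cc}<T_{0}$.
\end{itemize}
\end{theorem}

The hypotheses do not depend on the unit of temperature, so we take $T_{0}=1$ from now on.

\begin{remark}\label{rem-2.1}
The centre of the cooler solution in Theorem~\ref{th-deg} is strongly degenerate: by \eqref{eq-p-bounds} and Lemma~\ref{lem-cool}, $\zeta_{\cc}\to+\infty$ as $M\to+\infty$ for solutions with $T_{\cc}<1$. This agrees with the high-density branch found numerically in \cite{CoSa}.
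\hfill$\lhd$
\end{remark}

\subsection{A planar system and its monotonicity properties}\label{section-2.1}

Given positive continuous functions $p,q$ on $[0,M]$, we define
\begin{equation*}
r(m)=\biggl(\frac{3}{4\pi}\int_{0}^{m}\frac{\mathrm{d}\xi}{\rho}\biggr)^{1/3},
\qquad
\ell(m)=\int_{0}^{m}\varepsilon\dd\xi,
\qquad
w=\frac{Gm}{4\pi r^{4}},
\end{equation*}
and, with $\varepsilon_{0}:=4\pi cG/\kappa_{0}$,
\begin{equation*}
\Gamma=\frac{\kappa}{\kappa_{0}}\frac{\ell}{\varepsilon_{0}m},
\qquad
\Gamma_{\ad}=\frac{4q}{4q+(\frac52+\chi\delta)p},
\qquad
\Theta=\min\{\Gamma,\Gamma_{\ad}\},
\qquad
\Lambda=\frac{L}{\varepsilon_{0}M}.
\end{equation*}
Note that $\Gamma=4q\nabla_{\mathrm{rad}}/P$, that $\Gamma_{\ad}=4q\nabla_{\ad}/P$, and that $0<\Theta<1$. For $\vartheta\in[0,1]$ we consider the problem
\begin{equation}\label{eq-S}
\begin{cases}
\, p'=-\vartheta(1-\Theta)w,
\\
\, q'=-\vartheta\,\Theta w,
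\end{cases}
\qquad B_{1}=B_{2}=0,
\tag{$\mathcal{S}_{\vartheta}$}
\end{equation}
where
\begin{equation*}
B_{1}:=\Gamma_{\su}-\frac{q_{\su}}{2p_{\su}+q_{\su}},
\qquad
B_{2}:=2p_{\su}+q_{\su}-\frac{4GM}{3\kappa_{\su}R^{2}}-(1-\vartheta)\frac{GM^{2}}{R^{4}}.
\end{equation*}
For $\vartheta=1$, the equation $B_{2}=0$ is the pressure condition in \eqref{eq-bc}, and then $B_{1}=0$ reads $q_{\su}=L/(3\pi cR^{2})$, which is the other surface condition. Thus $(\mathcal{S}_{1})$ is equivalent to \eqref{eq-star}--\eqref{eq-bc}. For $\vartheta<1$, the last term of $B_{2}$ compensates for the weight removed from the interior.

From here to the end of Section~\ref{section-4} we assume \eqref{hp-Pi}, \eqref{hp-kappa}, $(\varepsilon_{1})$ and $(\varepsilon_{2})$, and ``solution'' means a solution of \eqref{eq-S} for some $\vartheta\in[0,1]$ and $M>0$. The letter $C$ denotes positive constants which depend only on the physical data and on the quantities fixed in the statement at hand. They never depend on $\vartheta$ or on the solution.

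The inequalities in (ii) and (iii) below are variants of classical ones, see \cite[Chapters~III and~VI]{Ch}.

\begin{proposition}\label{prop-basic}
Every solution has the following properties.
\begin{enumerate}[leftmargin=28pt,label=\textup{(\roman*)}]
\item The functions $p,q,T,\zeta,\rho,\varepsilon$ and $\ell/m$ are non-increasing. Moreover, $\Gamma\geq\Lambda$ on $\mathopen{]}0,M\mathclose{]}$ and $\Lambda\leq\Gamma_{\su}<1$.
\item For all $m$, we have $\frac{4\pi}{3}r^{3}\rho\leq m\leq\frac{4\pi}{3}r^{3}\rho_{\cc}$ and $P_{\cc}-P\leq\vartheta Gm^{2/3}\rho_{\cc}^{4/3}$. Furthermore,
\begin{equation}\label{eq-Pc}
P_{\cc}\leq C\bigl(M^{2/3}\rho_{\cc}^{4/3}+M^{1/3}\rho_{\cc}^{2/3}\bigr).
\end{equation}
\item $\sigma\leq\dfrac{a}{3\mathcal{R}}\dfrac{1-\Lambda}{\Lambda}$ on $[0,M]$.
\item $q_{\su}\geq\dfrac{4G\Lambda M}{3\kappa_{0}R^{2}}$ and $\ln\dfrac{p_{\cc}}{p_{\su}}\leq\dfrac{3\vartheta GM^{2/3}\rho_{\cc}^{1/3}}{\mathcal{R}T_{\su}}$.
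\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $\vartheta=0$, then $p$ and $q$ are constant. If $\vartheta>0$, then $p'<0$ and $T'<0$ on $\mathopen{]}0,M\mathclose{]}$, and we set $D:=(\ln\zeta)'/(\ln T)'$. Differentiating $p=T^{5/2}\Pi(\zeta)$ gives
\begin{equation}\label{eq-D}
\Bigl(\frac52+\chi D\Bigr)\frac{p}{4q}=\frac{p'}{q'}=\frac{1-\Theta}{\Theta}.
\end{equation}
Since $\Theta\leq\Gamma_{\ad}$, we obtain $D\geq\delta>0$, with $D=\delta$ where $\Theta=\Gamma_{\ad}$. So $\zeta$ and $\rho$ decrease. By $(\varepsilon_{1})$, the function $\varepsilon$ and its average $\ell/m$ are non-increasing. The bound $\Gamma\geq\Lambda$ follows from $\kappa\geq\kappa_{0}$, and $\Gamma_{\su}<1$ follows from $B_{1}=0$.

(ii) The first two inequalities hold because $\rho$ is non-increasing. They give
\begin{equation*}
\int_{0}^{m}w\dd\xi\leq\frac{G}{2}\Bigl(\frac{4\pi}{3}\Bigr)^{1/3}m^{2/3}\rho_{\cc}^{4/3}\leq Gm^{2/3}\rho_{\cc}^{4/3}.
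\end{equation*}
To get \eqref{eq-Pc}, bound $P_{\su}$ by means of $B_{2}=0$ and of $R^{-3}\leq C\rho_{\cc}/M$.

(iii) Let $S$ be the claimed bound. By \eqref{eq-p-bounds}, $p/q\geq3\mathcal{R}\sigma/a$. At the surface,
\begin{equation*}
\frac{p_{\su}}{q_{\su}}=\frac{1-\Gamma_{\su}}{2\Gamma_{\su}}\leq\frac{1-\Lambda}{2\Lambda},
\end{equation*}
so $\sigma_{\su}\leq S/2$. This settles the case $\vartheta=0$. Let $\vartheta>0$ and consider a point $m>0$ where $\sigma>S$, and hence $p/q>(1-\Lambda)/\Lambda$. If $\Theta=\Gamma_{\ad}$ at that point, then $D=\delta\leq3/2$. Otherwise $\Theta=\Gamma\geq\Lambda$, and \eqref{eq-D} yields $\chi D<3/2$. In both cases $(\ln\sigma)'=(D-\frac32)(\ln T)'\geq0$. Therefore $\sigma$ would remain larger than $S$ up to $m=M$, which is impossible.

(iv) The first bound follows from $q_{\su}=\Gamma_{\su}(2p_{\su}+q_{\su})$, $\Gamma_{\su}=\kappa_{\su}\Lambda/\kappa_{0}$ and $B_{2}=0$. For the second one we use
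\begin{equation*}
-(\ln p)'\leq\frac{\vartheta w}{\mathcal{R}\rho T_{\su}}=\frac{\vartheta G}{\mathcal{R}T_{\su}}\frac{m\,r'}{r^{2}},
\qquad
\int_{0}^{\infty}\min\Bigl\{M,\frac{4\pi}{3}\rho_{\cc}r^{3}\Bigr\}\frac{\mathrm{d}r}{r^{2}}\leq3M^{2/3}\rho_{\cc}^{1/3}.
\qedhere
\end{equation*}
\end{proof}

\section{Abstract setting and proof of the theorems}\label{section-3}

We first turn \eqref{eq-S} into a fixed point equation in $X$. For $M>0$, $u\in X$ and $x\in\mathopen{]}0,1\mathclose{]}$, let
\begin{equation*}
N(M,u)(x):=-Mw\Bigl(\frac{1-\Theta}{p},\frac{\Theta}{q}\Bigr)\Big|_{m=Mx}.
\end{equation*}
With $B=(B_{1},B_{2})$, define
\begin{equation*}
\Phi(\vartheta,M,u)(x):=u(1)-B(\vartheta,M,u)-\vartheta\int_{x}^{1}N(M,u)(y)\dd y.
\end{equation*}
Evaluating at $x=1$ and differentiating, we see that $u=\Phi(\vartheta,M,u)$ if and only if $u$ represents a solution of \eqref{eq-S}.

If $M$ varies in a compact subset of $\Rp$ and $u$ in a bounded subset of $X$, then $\rho$ and $T$ lie between positive constants. Hence $B$ is bounded and $|N(M,u)(x)|\leq Cx^{-1/3}$. For each $x>0$, $N(M,u)(x)$ depends continuously on $(M,u)$. By dominated convergence and the Ascoli--Arzel\`a theorem, $\Phi$ is continuous and maps such sets into relatively compact sets.

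Let $U\subseteq X$ be open. Suppose that the fixed points of $\Phi(\vartheta,M,\cdot)$ in $\overline{U}$ form a bounded set which does not meet $\partial U$. We then denote by $\mathrm{d}(\vartheta,M,U)$ the Leray--Schauder degree of $\mathrm{Id}-\Phi(\vartheta,M,\cdot)$ on the intersection of $U$ with a sufficiently large ball. Besides additivity and homotopy invariance, we use two standard facts \cite{De,LeSc}.
\begin{itemize}[leftmargin=20pt]
\item \textit{Reduction.} If a compact map takes its values in a finite-dimensional subspace, the degree equals the Brouwer degree of the restriction to that subspace.
\item \textit{Continuation.} If the fixed points stay bounded as a parameter runs through a compact interval, and their total degree is not zero, then the set of solution pairs contains a connected subset projecting onto the interval.
\end{itemize}
The map $\Phi(0,M,\cdot)$ takes its values in the constant functions, which we identify with $\mathbb{R}^{2}$. On this subspace $\mathrm{Id}-\Phi(0,M,\cdot)=B(0,M,\cdot)$. Therefore
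\begin{equation}\label{eq-reduction}
\mathrm{d}(0,M,U)=\deg_{\mathrm{B}}\bigl(B(0,M,\cdot),U\cap\mathbb{R}^{2},0\bigr).
\end{equation}
We work with the open sets $U_{T_{*}}:=\{u\in X\colon T_{\cc}>T_{*}\}$, for $T_{*}>0$. The following properties are established in Section~\ref{section-4}.
\begin{enumerate}[leftmargin=36pt,labelsep=10pt]
\item[$(\mathscr{H}_{1})$] For every compact $I\subset\Rp$ and every $T_{*}>0$, the solutions with $M\in I$ and $T_{\cc}\geq T_{*}$ are bounded in $X$.
\item[$(\mathscr{H}_{2})$] If the gas is ideal, for every $M_{0}>0$ there is $T_{*}>0$ such that all solutions with $M\geq M_{0}$ satisfy $T_{\cc}>T_{*}$.
\item[$(\mathscr{H}_{3})$] If $M$ is large enough, no solution has $T_{\cc}=1$.
\item[$(\mathscr{H}_{4})$] If the gas is degenerate and $(\varepsilon_{3})$ holds, there is no solution for small $M$. Moreover, for every $M^{*}>0$ there is $T_{*}>0$ such that all solutions with $M\leq M^{*}$ satisfy $T_{\cc}\geq T_{*}$.
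\item[$(\mathscr{H}_{5})$] We have $|\mathrm{d}(0,M,U_{T_{*}})|=1$ in each of the following cases: (a)~the gas is ideal, $M>0$ is given and $T_{*}$ is small enough; (b)~$T_{*}=1$ and $M$ is large enough.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{th-ideal}]
Let $I$ be a compact interval in $\Rp$ and $M_{0}=\min I$. Choose $T_{*}$ so small that $(\mathscr{H}_{2})$ holds and $(\mathscr{H}_{5})$ applies to $M_{0}$. By $(\mathscr{H}_{1})$, all solutions with $M\in I$ lie in a bounded subset of $U_{T_{*}}$. Homotopy invariance in $\vartheta$ and in $M$ gives
\begin{equation*}
\mathrm{d}(1,M,X)=\mathrm{d}(0,M_{0},U_{T_{*}})=\pm1,\quad\text{for all $M\in I$.}
\end{equation*}
Hence a solution of $(\mathcal{S}_{1})$ exists for each $M\in I$. The solution set is closed and bounded, so it is compact by the compactness of $\Phi$. The last assertion follows by continuation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-deg}]
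Let $M$ be large enough for $(\mathscr{H}_{3})$ and $(\mathscr{H}_{5})$. Using also $(\mathscr{H}_{1})$, we find
\begin{equation*}
\mathrm{d}(1,M,U_{1})=\mathrm{d}(0,M,U_{1})=\pm1.
\end{equation*}
This gives a solution of $(\mathcal{S}_{1})$ with $T_{\cc}>1$.

By $(\mathscr{H}_{4})$ there is $M_{0}\in\mathopen{]}0,M\mathclose{[}$ such that no solution has mass at most $M_{0}$. By $(\mathscr{H}_{4})$ and $(\mathscr{H}_{1})$, the solutions with mass in $[M_{0},M]$ are bounded in $X$. Thus $\mathrm{d}(1,M,X)=\mathrm{d}(1,M_{0},X)=0$. By additivity,
\begin{equation*}
\mathrm{d}\bigl(1,M,X\setminus\overline{U_{1}}\bigr)=\mp1,
\end{equation*}
and there is a solution with $T_{\cc}<1$. This proves (ii).

Finally, the solutions of $(\mathcal{S}_{1})$ with mass in $[M_{0},M]$ form a non-empty compact set. The mass attains its minimum $M_{1}$ on this set, and (i) follows.
\end{proof}

\section{A priori estimates}\label{section-4}

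Here we verify $(\mathscr{H}_{1})$--$(\mathscr{H}_{5})$.

\subsection{Hot solutions}\label{section-4.1}

The first lemma measures the pressure needed to support a given mass. We set $k_{0}:=3/(512\pi)$.

\begin{lemma}\label{lem-mass}
For every solution and every $m_{0}\in\mathopen{]}0,M\mathclose{]}$,
\begin{equation}\label{eq-mass}
\max_{[m_{0}/2,m_{0}]}\frac{P}{\rho^{4/3}}\geq k_{0}\vartheta Gm_{0}^{2/3},
\qquad
\max_{[M/2,M]}\frac{P}{\rho^{4/3}}\geq\frac{k_{0}}{2}GM^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $H$ be the first maximum, $r_{1}=r(m_{0}/2)$ and $P_{1}=P(m_{0}/2)$. By Proposition~\ref{prop-basic}(ii),
\begin{equation}\label{eq-P1}
P_{1}\leq Hm_{0}^{4/3}r_{1}^{-4}.
\end{equation}
If $r(m_{0})\leq2r_{1}$, then $P_{1}\geq\vartheta\int_{m_{0}/2}^{m_{0}}w\dd m\geq k_{0}\vartheta Gm_{0}^{2}r_{1}^{-4}$, and the claim follows from \eqref{eq-P1}. If $r(m_{0})>2r_{1}$, we integrate
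\begin{equation*}
-(P^{1/4})'=\frac{\vartheta Gm\rho}{4P^{3/4}}\frac{r'}{r^{2}}\geq\frac{\vartheta Gm_{0}}{8H^{3/4}}\frac{r'}{r^{2}}
\end{equation*}
over $[m_{0}/2,m_{0}]$ and obtain $P_{1}^{1/4}\geq\vartheta Gm_{0}/(16H^{3/4}r_{1})$. Together with \eqref{eq-P1}, this gives $H\geq\vartheta Gm_{0}^{2/3}/16$.

For $\vartheta\geq1/2$, the second inequality in \eqref{eq-mass} follows from the first. For $\vartheta<1/2$, the condition $B_{2}=0$ gives $P_{\su}\geq GM^{2}/(4R^{4})$, while $\rho_{\su}\leq M/R^{3}$. Hence $P_{\su}/\rho_{\su}^{4/3}\geq GM^{2/3}/4$.
\end{proof}

Next we bound the central burning rate. A rate above $\varepsilon_{0}$ forces a convective core. A fixed fraction of that core is almost as hot and dense as the centre, whereas the mean rate over the core is only $\varepsilon_{0}$.

\begin{lemma}\label{lem-centre}
Every solution satisfies
\begin{equation*}
E(\zeta_{\cc}/2,T_{\cc}/2)\leq C_{0}\,\varepsilon_{0},\qquad\text{where $C_{0}:=(2/k_{0})^{3/2}$.}
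\end{equation*}
\end{lemma}

\begin{proof}
We may assume $E(\zeta_{\cc}/2,T_{\cc}/2)>\varepsilon_{0}$. The non-increasing function $\ell/m$ then goes from $\varepsilon_{\cc}>\varepsilon_{0}$ to $\Lambda\varepsilon_{0}<\varepsilon_{0}$. So $\vartheta>0$, and there is $m_{0}$ with $\ell(m_{0})=\varepsilon_{0}m_{0}$. On $\mathopen{]}0,m_{0}\mathclose{]}$ we have $\Gamma\geq1>\Gamma_{\ad}$, hence $D=\delta$ and $(\ln P)'/(\ln T)'=1/\nabla_{\ad}$. From \eqref{eq-nabla-ad},
\begin{equation*}
P\biggl(\frac{1}{\nabla_{\ad}}-\frac43\Bigl(\frac32+\delta\Bigr)\biggr)
=\Bigl(2-\frac43\delta\Bigr)q+\biggl(\frac12+\Bigl(\chi-\frac43\Bigr)\delta\biggr)p\geq0,
\end{equation*}
because $\delta\leq3/2$ and $\chi\geq1$. Since $(\ln\rho)'/(\ln T)'=\frac32+\delta$ and $T'<0$, the ratio $P/\rho^{4/3}$ is non-increasing on $[0,m_{0}]$. Lemma~\ref{lem-mass} thus gives $P_{\cc}\geq k_{0}\vartheta Gm_{0}^{2/3}\rho_{\cc}^{4/3}$, and Proposition~\ref{prop-basic}(ii) yields
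\begin{equation*}
P_{\cc}-P(m)\leq\frac{1}{k_{0}}\Bigl(\frac{m}{m_{0}}\Bigr)^{2/3}P_{\cc}\leq\frac{P_{\cc}}{2},
\quad\text{for all $m\in[0,m_{0}/C_{0}]$.}
\end{equation*}
On the same interval, $\nabla_{\ad}\leq2/5$ and $\delta\leq3/2$ imply
\begin{equation*}
\frac{T}{T_{\cc}}\geq\Bigl(\frac{P}{P_{\cc}}\Bigr)^{2/5}\geq\frac12,
\qquad
\frac{\zeta}{\zeta_{\cc}}\geq\Bigl(\frac{P}{P_{\cc}}\Bigr)^{3/5}\geq\frac12.
\end{equation*}
By $(\varepsilon_{1})$ we conclude that $\varepsilon_{0}m_{0}=\ell(m_{0})\geq E(\zeta_{\cc}/2,T_{\cc}/2)\,m_{0}/C_{0}$.
\end{proof}

For $T_{*}>0$, hypothesis $(\varepsilon_{2})$ allows us to fix $Z(T_{*})$ with $E(Z(T_{*})/2,T_{*}/2)>C_{0}\varepsilon_{0}$. By Lemma~\ref{lem-centre}, every solution satisfies
\begin{equation}\label{eq-Z}
T_{\cc}\geq T_{*}\quad\Longrightarrow\quad\zeta_{\cc}<Z(T_{*}).
\end{equation}
In particular, if $T_{\cc}\geq1$, then $\rho_{\cc}\leq Z(1)T_{\cc}^{3/2}$, and \eqref{eq-Pc} gives $T_{\cc}^{4}\leq C(M^{2/3}T_{\cc}^{2}+M^{1/3}T_{\cc})$. Hence, for all solutions,
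\begin{equation}\label{eq-Tc}
T_{\cc}\leq C(1+M^{1/3}).
\end{equation}

\subsection{Extended solutions}\label{section-4.2}

The following bound on the radius holds uniformly in the mass.

\begin{lemma}\label{lem-radius}
For all $T^{*},\eta>0$ there is $R^{*}>0$ such that every solution with $T_{\cc}\leq T^{*}$ and $\Lambda\geq\eta T_{\su}^{1/2}$ satisfies $R\leq R^{*}$.
\end{lemma}

\begin{proof}
Suppose that $R\to+\infty$ along a sequence of such solutions; we omit the index. By Proposition~\ref{prop-basic}(iv) and $\rho_{\su}\leq M/R^{3}$, we have $T_{\su}^{4}\geq C^{-1}T_{\su}^{1/2}R\rho_{\su}$. Therefore
\begin{equation}\label{eq-Kramers}
\rho_{\su}T_{\su}^{-7/2}\to0.
\end{equation}
As $T_{\su}\leq T^{*}$, the quantities $\rho_{\su}$, $\zeta_{\su}$ and $\sigma_{\su}$ tend to zero. By \eqref{eq-p-bounds} and $B_{1}=0$,
\begin{equation}\label{eq-rad-dom}
p_{\su}/q_{\su}\to0,\qquad\Gamma_{\su}\to1.
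\end{equation}
Moreover $\kappa_{\su}$ is bounded, by \eqref{hp-kappa} and \eqref{eq-Kramers}. Thus $\Lambda=\Gamma_{\su}\kappa_{0}/\kappa_{\su}\geq C^{-1}$. Proposition~\ref{prop-basic}(iii) shows that $\sigma_{\cc}$ is bounded, and hence so are $\rho_{\cc}$, $\zeta_{\cc}$, $P_{\cc}$ and $\varepsilon_{\cc}$. Up to a subsequence, one of two cases occurs.

\smallskip
\noindent\textit{Case 1: $T_{\su}\to0$.}
Then $\kappa_{\su}\to\kappa_{0}$, by \eqref{hp-kappa} and \eqref{eq-Kramers}, so $\Lambda\to1$. Proposition~\ref{prop-basic}(iii) now gives $\sigma_{\cc}\to0$, and therefore $\zeta_{\cc}\to0$. By $(\varepsilon_{2})$,
\begin{equation*}
\varepsilon_{0}\Lambda\leq\varepsilon_{\cc}\leq E(\zeta_{\cc},T^{*})\to0,
\end{equation*}
which contradicts $\Lambda\to1$.

\smallskip
\noindent\textit{Case 2: $T_{\su}\geq C^{-1}$.}
For $\mu\in\mathopen{]}0,1\mathclose{[}$, monotonicity gives
\begin{equation*}
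\varepsilon_{0}\Lambda\leq\mu\varepsilon_{\cc}+E(\zeta(\mu M),T^{*}).
\end{equation*}
We fix $\mu$ small, independently of the index, and deduce from $(\varepsilon_{2})$ that $\zeta(\mu M)\geq C^{-1}$. Then $\rho(\mu M)\geq C^{-1}$, and Proposition~\ref{prop-basic}(ii) gives $r(\mu M)\leq CM^{1/3}$. It follows that
\begin{equation*}
P_{\cc}\geq\vartheta\int_{0}^{\mu M}w\dd m\geq\frac{\vartheta G(\mu M)^{2}}{8\pi r(\mu M)^{4}}\geq C^{-1}\vartheta M^{2/3}.
\end{equation*}
So $\vartheta M^{2/3}$ is bounded. By Proposition~\ref{prop-basic}(iv),
\begin{equation*}
p_{\su}\geq C^{-1}p_{\cc}\geq C^{-1}\mathcal{R}\rho(\mu M)T_{\su}\geq C^{-1}.
\end{equation*}
Since $q_{\su}$ is bounded, this contradicts \eqref{eq-rad-dom}.
\end{proof}

\begin{lemma}\label{lem-H1}
Property $(\mathscr{H}_{1})$ holds.
\end{lemma}

\begin{proof}
Consider the solutions with $M\in I$ and $T_{\cc}\geq T_{*}$. By \eqref{eq-Z} and \eqref{eq-Tc}, $T_{\cc}$ and $\rho_{\cc}$ are bounded above. By \eqref{eq-Pc} and $P_{\cc}\geq aT_{*}^{4}/3$, $\rho_{\cc}$ is bounded away from zero. Hence $(p_{\cc},q_{\cc})$ lies in a compact subset of $\Rp^{2}$.

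Both $p_{\cc}-p(m)$ and $q_{\cc}-q(m)$ are at most $P_{\cc}-P(m)\leq Cm^{2/3}$. Thus there is $m_{1}\in\mathopen{]}0,\min I\mathclose{]}$, the same for all these solutions, such that $p\geq p_{\cc}/2$ and $q\geq q_{\cc}/2$ on $[0,m_{1}]$. On this interval $\varepsilon\geq C^{-1}$, so $\Lambda\geq C^{-1}$. Since $T_{\su}$ is bounded above, Lemma~\ref{lem-radius} applies and $R\leq C$. The two inequalities in Proposition~\ref{prop-basic}(iv) give first $q_{\su}\geq C^{-1}$ and then $p_{\su}\geq C^{-1}$. As $p$ and $q$ are monotone, $u$ is bounded in $X$.
\end{proof}

\subsection{Cool solutions}\label{section-4.3}

We begin with solutions in which degeneracy plays no role.

\begin{lemma}\label{lem-cool}
For all $A,M_{0}>0$ there is $C>0$ such that every solution with $M\geq M_{0}$, $T_{\cc}\leq1$ and $p\leq A\rho T$ on $[0,M]$ satisfies $M\leq CT_{\cc}$.
\end{lemma}

\begin{proof}
Fix $b\in\mathopen{]}0,1\mathclose{]}$ such that $2A(3bA/a)^{1/3}<\frac12k_{0}GM_{0}^{2/3}$. At a point where $q\leq bp$, we have $T^{3}\leq3bA\rho/a$, and hence
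\begin{equation*}
P\leq2A\rho T<\tfrac12k_{0}GM^{2/3}\rho^{4/3}.
\end{equation*}
By Lemma~\ref{lem-mass}, there is therefore $m_{1}\in[M/2,M]$ at which $q>bp$.

We claim that, at some $m_{2}\in[M/2,M]$,
\begin{equation*}
q\geq bp\qquad\text{and}\qquad\Gamma\geq\frac{b}{2+b}.
\end{equation*}
If $q_{\su}\geq bp_{\su}$, we take $m_{2}=M$ and use $B_{1}=0$. Otherwise $q-bp$ changes sign, so $\vartheta>0$. Let $m_{2}$ be its first zero after $m_{1}$. At that point
\begin{equation*}
0\geq(q-bp)'=-\vartheta w\bigl((1+b)\Theta-b\bigr),
\end{equation*}
so $\Gamma\geq\Theta\geq b/(1+b)$. The claim is proved.

At $m_{2}$ we have $\sigma\leq C$, by \eqref{eq-p-bounds}, and $T_{\su}\leq T\leq1$. Hence $\kappa\leq CT_{\su}^{-1/2}$ there, by \eqref{eq-kappa-local}. Since $\ell(m_{2})/m_{2}\leq2L/M$, we get $b/(2+b)\leq C\Lambda T_{\su}^{-1/2}$. Lemma~\ref{lem-radius} then gives $R\leq C$.

Finally, an integration by parts and $B_{2}=0$ give the virial inequality
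\begin{equation*}
3\int_{0}^{M}\frac{P}{\rho}\dd m=4\pi R^{3}P_{\su}+\vartheta\int_{0}^{M}\frac{Gm}{r}\dd m\geq\frac{GM^{2}}{2R}.
\end{equation*}
The left-hand side is at most $3AMT_{\cc}+\frac{4\pi}{3}aR^{3}T_{\cc}^{4}$. Thus $M^{2}\leq C(MT_{\cc}+T_{\cc}^{4})$, and the conclusion follows from $T_{\cc}\leq1$ and $M\geq M_{0}$.
\end{proof}

Taking $A=\mathcal{R}$ in Lemma~\ref{lem-cool}, we obtain $(\mathscr{H}_{2})$. For a general gas, a solution with $T_{\cc}=1$ has $\zeta\leq Z(1)$ on $[0,M]$, by \eqref{eq-Z}. In view of \eqref{eq-p-bounds}, Lemma~\ref{lem-cool} applies with $A=\Pi(Z(1))/Z(1)$ and $M_{0}=1$, and bounds its mass. This is $(\mathscr{H}_{3})$.

\begin{lemma}\label{lem-H4}
Property $(\mathscr{H}_{4})$ holds.
\end{lemma}

\begin{proof}
Consider the solutions with $M\leq M^{*}$. Since $P_{\cc}\geq\Pi_{\infty}\rho_{\cc}^{5/3}$ and $\Pi_{\infty}>0$, inequality \eqref{eq-Pc} gives a bound $\rho_{\cc}\leq\rho^{*}$. Using \eqref{eq-Pc} once more,
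\begin{equation}\label{eq-small-mass}
\frac{a}{3}T_{\cc}^{4}\leq P_{\cc}\leq CM^{1/3}.
\end{equation}
So $\rho$ and $T$ are bounded above, and \eqref{hp-kappa} gives $\kappa\leq CT^{-7/2}$. Consequently
\begin{equation*}
\Theta\leq\Gamma\leq C\varepsilon_{\cc}T^{-7/2}\quad\text{on $\mathopen{]}0,M\mathclose{]}$.}
\end{equation*}
From $q'=\Theta P'$ we get $-(T^{15/2})'\leq-C\varepsilon_{\cc}P'$, and hence $T_{\cc}^{15/2}-T_{\su}^{15/2}\leq C\varepsilon_{\cc}$. From $B_{1}=0$ we get $q_{\su}\leq2\Gamma_{\su}P_{\cc}$, and hence $T_{\su}^{15/2}\leq C\varepsilon_{\cc}$. Adding these inequalities and using $(\varepsilon_{1})$,
\begin{equation*}
T_{\cc}^{15/2}\leq C\varepsilon(\rho^{*},T_{\cc}).
\end{equation*}
By $(\varepsilon_{3})$, $T_{\cc}$ is bounded away from zero. By \eqref{eq-small-mass}, the same is then true of $M$.
\end{proof}

\subsection{Constant solutions}\label{section-4.4}

It remains to compute the Brouwer degree in \eqref{eq-reduction}.

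\begin{lemma}\label{lem-H5}
Property $(\mathscr{H}_{5})$ holds.
\end{lemma}

\begin{proof}
For constant $u$ we have $R^{3}=3M/(4\pi\rho)$. Thus, for $\vartheta=0$,
\begin{equation*}
B_{1}=\frac{\kappa\varepsilon}{\kappa_{0}\varepsilon_{0}}-\frac{q}{2p+q},
\qquad
B_{2}=2p+q-\frac{k_{1}}{\kappa}M^{1/3}\rho^{2/3}-k_{2}M^{2/3}\rho^{4/3},
\end{equation*}
with positive constants $k_{1},k_{2}$. We use the coordinates $(\sigma,T)$, which can affect only the sign of the degree. Let $Z=Z(1)$. We are going to find $\sigma_{*}<\sigma^{*}$ and $T^{*}>T_{*}$ such that
\begin{enumerate}[leftmargin=28pt,label=\textup{(\arabic*)}]
\item $B_{1}>0$, if $T\geq T^{*}$ and $B_{2}=0$;
\item $B_{2}>0$, if $\sigma\leq\sigma_{*}$ and $T\in[T_{*},T^{*}]$;
\item $B_{2}<0$, if $\sigma=\sigma^{*}$ and $T\in[T_{*},T^{*}]$;
\item $B_{1}<0$, if $T=T_{*}$, $\sigma\leq\sigma^{*}$ and $B_{2}=0$;
\item $B\neq0$, if $\sigma\geq\sigma^{*}$ and $T\geq T_{*}$.
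\end{enumerate}

If $T\geq1$ and $\zeta\geq Z$, then $\varepsilon>\varepsilon_{0}$ and so $B_{1}>0$. If $T\geq1$, $\zeta\leq Z$ and $B_{2}=0$, then $T^{4}\leq C(M^{2/3}T^{2}+M^{1/3}T)$. Hence (1) holds for some $T^{*}=C(1+M^{1/3})>1$, with $C$ independent of $M$. Since $\kappa\geq\kappa_{0}$, the negative terms of $B_{2}$ tend to zero as $\sigma\to0^{+}$, uniformly for bounded $T$. So (2) holds for small $\sigma_{*}$, once $T_{*}$ has been chosen. We check (3)--(5) separately in the two cases.

\smallskip
\noindent\textit{Case (a).}
Here $M$ is fixed and
\begin{equation*}
B_{2}/T^{4}\leq2\mathcal{R}\sigma+a/3-k_{2}M^{2/3}\sigma^{4/3}.
\end{equation*}
This gives (3) and (5) for a large $\sigma^{*}$, independent of $T_{*}$. Let $T\leq1$, $\sigma\leq\sigma^{*}$ and $B_{2}=0$. Then $\rho^{2/3}\leq C\kappa T^{4}$, and $\kappa\leq CT^{-1/2}$ by \eqref{eq-kappa-local}. Hence $\sigma\leq CT^{9/4}$. As $T\to0^{+}$, it follows that $\kappa$ stays bounded, $\varepsilon\leq E(\sigma,1)\to0$ and $p/q\to0$. So $B_{1}\to-1$ uniformly at such points, and (4) holds for every small $T_{*}$.

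\smallskip
\noindent\textit{Case (b).}
Here $T_{*}=1$ and we take $\sigma^{*}=Z$. If $\sigma\geq Z$ and $T\geq1$, then $\zeta\geq Z$, which gives (5). For $\sigma=Z$ and $1\leq T\leq T^{*}$, \eqref{eq-p-bounds} yields
\begin{equation*}
B_{2}/T^{4}\leq C(1+T)-k_{2}M^{2/3}Z^{4/3}\leq C(1+M^{1/3})-k_{2}M^{2/3}Z^{4/3}.
\end{equation*}
So (3) holds for large $M$. If $T=1$, $\sigma\leq Z$ and $B_{2}=0$, then $\rho\leq CM^{-1/2}$. As $M\to+\infty$, again $\kappa$ stays bounded, $\varepsilon\to0$ and $p/q\to0$, and (4) follows.

\smallskip
In both cases, all zeros of $B$ with $T\geq T_{*}$ lie in the open rectangle
\begin{equation*}
Q=\mathopen{]}\sigma_{*},\sigma^{*}\mathclose{[}\times\mathopen{]}T_{*},T^{*}\mathclose{[}.
\end{equation*}
Let $(\bar{\sigma},\bar{T})$ be its centre. By (1)--(4), the linear homotopy from $(B_{1},B_{2})$ to $(T-\bar{T},B_{2})$ does not vanish on $\partial Q$. By (2) and (3), neither does the one from $(T-\bar{T},B_{2})$ to $(T-\bar{T},\bar{\sigma}-\sigma)$. The last map is an affine bijection vanishing in $Q$, so the degree is $\pm1$.
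\end{proof}

\section{Examples}\label{section-5}

We close by checking the hypotheses for the usual constitutive laws.

\subsection{Opacities}\label{section-5.1}

The sum $\kappa_{0}+K\rho T^{-7/2}$ of the Thomson and Kramers opacities satisfies \eqref{hp-kappa} with $\omega=0$. A common formula which also accounts for a molecular floor $\kappa_{\mathrm{m}}>0$ and for the $\mathrm{H}^{-}$ ion is
\begin{equation*}
\kappa=\kappa_{\mathrm{m}}+\biggl(\frac{1}{K_{1}\rho^{1/2}T^{\nu}}+\frac{1}{\kappa_{\mathrm{e}}+K_{2}\rho T^{-7/2}}\biggr)^{-1},
\qquad\nu>0.
\end{equation*}
It satisfies \eqref{hp-kappa} with $\kappa_{0}=\kappa_{\mathrm{m}}$, $K=0$ and $\omega=K_{1}\rho^{1/2}T^{\nu}$. Condition \eqref{hp-kappa} is preserved if one adds any non-negative function which is continuous on the closed quadrant and vanishes at the origin. Opacity peaks of any height are therefore allowed.

\subsection{Nuclear rates}\label{section-5.2}

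A two-body reaction with cross section $s\geq0$ in a Maxwellian gas releases energy at a rate proportional to
\begin{equation*}
\rho T^{-3/2}\int_{0}^{\infty}s(y)\,y\,e^{-y/(k_{\mathrm{B}}T)}\dd y.
\end{equation*}
This is $\zeta$ times an increasing function of $T$. Hence $(\varepsilon_{1})$ and $(\varepsilon_{2})$ hold for any non-trivial cross section for which the integral converges for all $T$, with or without resonances. The Gamow rate and the triple-alpha rate are
\begin{equation*}
\rho T^{-2/3}e^{-bT^{-1/3}}=\zeta\,T^{5/6}e^{-bT^{-1/3}},
\qquad
\rho^{2}T^{-3}e^{-b/T}=\zeta^{2}e^{-b/T}.
\end{equation*}
They satisfy $(\varepsilon_{1})$--$(\varepsilon_{3})$, and so do their finite positive combinations. Together with Section~\ref{section-5.1} and Theorem~\ref{th-ideal}, this proves Theorem~\ref{th-intro}(i).

\subsection{Fermi electrons}\label{section-5.3}

Let $f(y)=1/(1+e^{y})$ and $F_{k}(\psi)=\int_{0}^{\infty}x^{k}f(x-\psi)\dd x$. For ideal ions and non-relativistic electrons, $\Pi=\mathcal{R}_{\mathrm{i}}\zeta+\Pi_{\mathrm{e}}$, where
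\begin{equation*}
\zeta=\alpha F_{1/2}(\psi),\qquad\Pi_{\mathrm{e}}=\tfrac23\alpha\mathcal{R}_{\mathrm{e}}F_{3/2}(\psi),\qquad\psi\in\mathbb{R},
\end{equation*}
and $\alpha,\mathcal{R}_{\mathrm{i}},\mathcal{R}_{\mathrm{e}}$ are positive constants. As $F_{k}'=kF_{k-1}$ for $k>0$, the logarithmic derivative of $\Pi_{\mathrm{e}}$ with respect to $\zeta$ is
\begin{equation*}
\chi_{\mathrm{e}}=\frac{F_{3/2}'/F_{3/2}}{F_{1/2}'/F_{1/2}}=\frac{3F_{1/2}^{2}}{F_{3/2}F_{-1/2}}.
\end{equation*}
Since $-f'=f(1-f)$, the ratio $F_{k}'/F_{k}$ is the mean of the increasing function $1-f(x-\psi)$ with respect to the measure $x^{k}f(x-\psi)\dd x$. By Chebyshev's integral inequality this mean increases with $k$, so $\chi_{\mathrm{e}}\geq1$. Moreover,
\begin{equation*}
(k+1)F_{k}=\int_{0}^{\infty}x^{k+1}\bigl(-f'(x-\psi)\bigr)\dd x,
\end{equation*}
and the Cauchy--Schwarz inequality gives $F_{1/2}^{2}\leq\frac59F_{3/2}F_{-1/2}$, that is, $\chi_{\mathrm{e}}\leq5/3$. The function $\chi$ is a convex combination of $1$ and $\chi_{\mathrm{e}}$, so it obeys the same bounds.

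Finally, $F_{3/2}/F_{1/2}\to3/2$ as $\psi\to-\infty$, and $F_{k}\sim\psi^{k+1}/(k+1)$ as $\psi\to+\infty$. Hence \eqref{hp-Pi} holds with $\mathcal{R}=\mathcal{R}_{\mathrm{i}}+\mathcal{R}_{\mathrm{e}}$, and $\Pi_{\infty}>0$. Theorem~\ref{th-intro}(ii) now follows from Theorem~\ref{th-deg}.

\appendix
\section{The adiabatic gradient and the photospheric conditions}\label{appendix-A}

We recall the origin of \eqref{eq-nabla-ad} and \eqref{eq-bc}; see \cite{CoGi,KWW}.

The energy density of gas and radiation is $W=\frac32p+3q$. At constant entropy, the first law of thermodynamics reads $\mathrm{d}W=(W+P)\dd\ln\rho$. Let $\delta=\mathrm{d}\ln\zeta/\mathrm{d}\ln T$ along such a transformation. Then
\begin{equation*}
\frac32\Bigl(\frac52+\chi\delta\Bigr)p+12q=\Bigl(\frac52p+4q\Bigr)\Bigl(\frac32+\delta\Bigr).
\end{equation*}
Solving for $\delta$ and using $\mathrm{d}P/\mathrm{d}\ln T=4q+(\frac52+\chi\delta)p$, we obtain \eqref{eq-nabla-ad}.

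In Eddington's grey atmosphere, the radiation pressure at optical depth $\tau$ is
\begin{equation*}
q(\tau)=\frac{L}{4\pi cR^{2}}\Bigl(\tau+\frac23\Bigr).
\end{equation*}
The gas pressure vanishes at $\tau=0$, and $\mathrm{d}P/\mathrm{d}\tau=GM/(\kappa R^{2})$, with $\kappa$ taken equal to its photospheric value. At the photosphere $\tau=2/3$, these relations give
\begin{equation*}
q_{\su}=\frac{L}{3\pi cR^{2}},\qquad P_{\su}=\frac{2GM}{3\kappa_{\su}R^{2}}+\frac{q_{\su}}{2},
\end{equation*}
which are the surface conditions in \eqref{eq-bc}.

\end{document}
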